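\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\HH{\mathbb H}
\def\K{\mathcal K}
\def\ep{\varepsilon}
\def\qi{\mathbf i}
\def\qj{\mathbf j}
\def\qk{\mathbf k}
\def\sr{\operatorname{sr}}
\def\rc{\operatorname{rc}}
\def\QT{\operatorname{QT}}
\def\her{\operatorname{her}}
\def\Prim{\operatorname{Prim}}

\newtheorem{defi}{Definition}[section]
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{exam}[defi]{Example}

\begin{document}

\title[Stable rank and comparison]{Stable Rank of $C^*$-Algebras with
Comparison. \\ Extensions which Raise the Stable Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the computation of the stable rank of graph algebras to all
$C^*$-algebras, nuclear or not, with a composition series whose subquotients
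have $m$-comparison for finite $m$. Unless there is a unital, purely infinite
and simple quotient, the stable rank is given, up to the distinction between
$1$ and $2$, by a formula involving only finite-dimensional representations.
An extension whose ideal is of this kind cannot raise the stable rank, except
from $1$ to $2$. For general ideals we show that the jump permitted by
Rieffel's inequality occurs at every level, and that it may occur for a stable
ideal of a type $I$ algebra. For arbitrary unital $C^*$-algebras we obtain a
sharp bound in terms of the radius of comparison.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Deicke, Hong and Szyma\'nski proved in \cite[Theorem 3.4]{dhs} that the stable
rank of a graph $C^*$-algebra is infinite if the algebra has a unital, purely
infinite and simple quotient, and is at most two otherwise. This statement
does not mention the graph, and our aim is to find out how far it reaches.
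We show that a weak comparison property of the Cuntz semigroup is all that is
needed, once finite-dimensional representations are taken into account. Let
$d_r(A)$ be the dimension of the space of $r$-dimensional irreducible
representations of $A$, and put
\begin{equation}\label{sA}
s(A)=1+\sup_{r\geq1}\left\lceil\frac{\lfloor d_r(A)/2\rfloor}{r}\right\rceil .
\end{equation}
Our main result, Theorem \ref{main}, concerns an arbitrary $C^*$-algebra $A$
and an ideal $J$ with a composition series in which every subquotient has
$m$-comparison for some finite $m$. It says that either $A$ has a unital,
purely infinite and simple quotient, in which case $\sr(A)=\infty$, or
$$ \max\{2,\sr(A)\}=\max\{2,\,s(A),\,\sr(A/J)\}. $$
One may take $J=A$ if $A$ has finite nuclear dimension (as graph algebras
do, by \cite{efs}), if $A$ is separable and of type $I$ with finite
topological dimension, or if the Cuntz semigroup of $A$ is almost
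unperforated. The theorem assumes no nuclearity, exactness, separability or
divisibility. It does not decide between the values $1$ and $2$. For graph
algebras that was done earlier, in \cite[Proposition 5.5]{rs}.

The proof in \cite{dhs} builds a graph algebra from a stable ideal by
successive extensions and a limit. This suggests a generalization with no
comparison hypothesis at all, namely that
\begin{equation}\label{question}
\sr(A)\leq\max\{2,\sr(J),\sr(A/J)\}
\end{equation}
for every ideal $J$ of every $C^*$-algebra $A$. Rieffel's estimate in \cite{r}
leaves room for a jump by one, and Brown remarks in the introduction to
\cite{b} that he knows no example of such a jump other than from $1$ to $2$.
We show that (\ref{question}) holds for the ideals described above
(cf.\ Corollary \ref{extension}) and is false in general. For each $n$ there
is an extension of stable rank $n+1$ with quotient $C(S^{2n-1})$ and with a
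simple ideal of stable rank one (cf.\ Theorem \ref{jump}). There is also a
type $I$ algebra of stable rank three which has a stable ideal with quotient
of stable rank two (cf.\ Theorem \ref{stablejump}). What does hold for every
unital $C^*$-algebra is the estimate
$\sr(A)\leq\max\{s(A),\lfloor\rc(A)\rfloor+2\}$, where $\rc$ is the radius of
comparison (cf.\ Theorem \ref{radius}). It is attained for every value of
$\lfloor\rc(A)\rfloor$ (cf.\ Example \ref{sharp}).

The closest earlier results known to us are those of Nistor \cite{n} and
Brown \cite{b}. Brown obtained our formula for $CCR$ algebras of finite
topological dimension. Extending Nistor's work, he also proved (\ref{question})
for certain $CCR$ ideals, and for separable stable ideals with the corona
factorization property and an approximate identity of projections. The theorem
of \cite{dhs} was carried over to Leavitt path algebras in \cite{ap}, and
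stable ranks for classes of finite higher-rank graphs were computed in
\cite{pss}. Simple unital $\mathcal Z$-stable algebras were treated by
R{\o}rdam \cite{r3}, while Villadsen's algebras \cite{v2} show that some
regularity is necessary. We use R{\o}rdam's method of cutting off the lower
part of the spectrum of $|y|$ \cite{r1}, Haagerup's ultraproducts of
quasitraces \cite{h}, and Brown's formula for subhomogeneous algebras. The
extraction of orthogonal elements in Lemma \ref{smalllarge} is akin to that in
\cite[\S3]{rt}. All our examples use Villadsen's idea of obstructions given by
Euler classes \cite{v1,v2}.

The central step is Proposition \ref{key}, where comparison alone is used to
perturb a column until its kernel is uniformly small in all quasitraces. It
takes the place of the transversality arguments available for subhomogeneous
algebras (see \cite{kt} for a recent instance).

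\section{Preliminaries on stable rank and comparison}

Ideals are closed and two-sided. For a unital $C^*$-algebra $A$ we regard
elements of $A^n$ as columns, and call $y\in A^n$ {\em unimodular} if $y^*y$
is invertible, that is, if $y$ is left invertible. The stable rank $\sr(A)$ is
the least $n$ for which such columns are dense. For any $A$ we have
$\sr(A)=\sr(A^+)$, where $A^+$ is $A$ with a new unit adjoined. Columns over
the zero algebra count as unimodular. We need the following results of \cite{r}.
\begin{description}
\item[(SR1)] $\max\{\sr(J),\sr(A/J)\}\leq\sr(A)\leq\max\{\sr(J),\sr(A/J)+1\}$.
\item[(SR2)] $\sr(M_k(A))=\lceil(\sr(A)-1)/k\rceil+1$ and
$\sr(C(X))=\lfloor\dim X/2\rfloor+1$.
\item[(SR3)] A unital properly infinite $C^*$-algebra has infinite stable rank.
\end{description}

Let $\Prim_r(A)$ be the locally compact Hausdorff space of primitive ideals
with quotient $M_r(\C)$. The number $d_r(A)$ in (\ref{sA}) is the supremum of
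the covering dimensions of its compact subsets, or $0$ if it is empty. Let
$I_R(A)$ be the common kernel of all representations of dimension at most $R$.
By \cite[Theorem 3.9]{b}, $\sr(A/I_R(A))$ is given by (\ref{sA}) with the
supremum restricted to $r\leq R$. Hence
\begin{equation}\label{brown}
s(A)=\sup_R\sr(A/I_R(A))=\sup_R\sr(A^+/I_R(A^+))\leq\sr(A).
\end{equation}

For positive matrices $a,b$ over $A$ we write $a\precsim b$ for Cuntz
subequivalence, $[a]$ for the class of $a$ in the Cuntz semigroup, and
$\her(a)$ for the hereditary subalgebra generated by $a$. For classes $x,y$
we write $x<_sy$ if $(k+1)x\leq ky$ for some $k$. As in \cite{opr}, $A$ has
{\em $m$-comparison} if $x<_sy_j$ for $j=0,\ldots,m$ implies
$x\leq y_0+\cdots+y_m$. This property passes to quotients
\cite[Proposition 2.2]{rt}.

\begin{defi}
{\rm A $C^*$-algebra has {\em piecewise finite comparison} if it has a
composition series $(J_\beta)$, indexed by ordinals, such that each
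$J_{\beta+1}/J_\beta$ has $m_\beta$-comparison for some $m_\beta<\infty$.}
\end{defi}

Nuclear dimension at most $m$ implies $m$-comparison \cite{ro}. Almost
unperforation is the same as $0$-comparison, and it holds for all
$\mathcal Z$-stable algebras \cite{r3}. The nuclear dimension of a separable
continuous trace algebra is the dimension of its spectrum \cite[\S2]{wz}.
So separable type $I$ algebras of finite topological dimension have piecewise
finite comparison.

Let $A$ be unital. We denote by $\QT(A)$ the compact space of normalized
$2$-quasitraces, called quasitraces below, and extend them to matrices without
renormalizing. The function $d_\tau(a)=\lim_k\tau(a^{1/k})$ is additive and
order preserving on Cuntz classes, and lower semicontinuous in $\tau$. For a
rectangular matrix $x$ we put $|x|=(x^*x)^{1/2}$ and
$d_\tau(x)=d_\tau(|x|)=d_\tau(|x^*|)$. The following facts are standard.
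\begin{description}
\item[(C1)] $a\precsim b$ if and only if for each $\ep>0$ there is a matrix
$z$ with $z^*z=(a-\ep)_+$ and $zz^*\in\her(b)$. In that case
$(a-\ep)_+\precsim(b-t)_+$ for some $t>0$ (cf.\ \cite[\S2]{r2}).
\item[(C2)] $\QT(A)=\emptyset$ if and only if some $M_k(A)$ is properly
infinite (cf.\ \cite{bh}).
\item[(C3)] If $b$ is full and $d_\tau(a)<d_\tau(b)$ for all $\tau\in\QT(A)$,
then $[(a-\ep)_+]<_s[b]$ for all $\ep>0$.
\item[(C4)] If $h\in\her(b)_+$ and $t>0$, then there is $b'\in\her(b)_+$ with
$b'(h-t)_+=0$ and $d_\tau(b')\geq d_\tau(b)-d_\tau(h)$ for all $\tau$.
\end{description}
For (C3), let $D$ be a normalized dimension function. By
\cite[Proposition 4.1]{r2} and \cite[Theorem II.2.2]{bh}, the function
$c\mapsto\sup_{t>0}D((c-t)_+)$ is of the form $d_\tau$. Thus
$D((a-\ep)_+)\leq d_\tau(a)<d_\tau(b)\leq D(b)$, and
\cite[Proposition 2.1]{opr} applies. For (C4), put $g=\min\{h/t,1\}$ and
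$b'=(1-g)b(1-g)$, and note that $b\leq2gbg+2b'$.

\begin{defi}
{\rm Let $I$ be an ideal of a unital $C^*$-algebra $A$, and let $C\geq1$,
$\rho\geq0$. The pair $(A,I)$ has {\em $(C,\rho)$-comparison} if
$a\precsim b$ whenever $a\in M_\infty(I)_+$, $b\in M_\infty(A)_+$ and
$$ Cd_\tau(a)+\rho<d_\tau(b)\quad\text{for all }\tau\in\QT(A). $$}
\end{defi}

The radius of comparison $\rc(A)$ of \cite{t1} is the infimum of those $\rho$
for which $(A,A)$ has $(1,\rho)$-comparison.

\begin{lemm}\label{smalllarge}
Let $A$ be a unital $C^*$-algebra each of whose non-zero quotients has a
quasitrace. If an ideal $I$ of $A$ has $m$-comparison, then $(A,I)$ has
$((m+2)^3,0)$-comparison.
\end{lemm}
\begin{proof}
We begin with an observation.
\begin{description}
\item[(\dag)] If $x\in M_\infty(I)_+$, $[x]\leq k[b]$ and $\eta>0$, then there
is a positive $h\in\her(b)\cap M_\infty(I)$ with $[(x-\eta)_+]\leq k[h]$ and
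$[h]\leq k[x]$.
\end{description}
To see this, take $z$ with $z^*z=(x-\eta)_+$ and $zz^*\in\her(b\otimes1_k)$.
Write $z$ as a column of $k$ blocks $z_i$ and put $h=\sum_iz_iz_i^*$.

Now let $M=m+1$, $a\in M_\infty(I)_+$ and $\ep>0$. Suppose that
$(M+1)d_\tau(a)<d_\tau(b)$ for all $\tau$. We claim that there are orthogonal
positive elements $c\in\her(b)\cap M_\infty(I)$ and $b'\in\her(b)$ such that
\begin{equation}\label{split}
[(a-\ep)_+]<_s[c],\qquad d_\tau(b')\geq d_\tau(b)-M(M+1)d_\tau(a)
\quad\text{for all }\tau.
\end{equation}
No quasitrace vanishes on $b$, so $b$ is full by the assumption on quotients.
Put $a'=a\otimes1_{M+1}$. By (C3) we have $[(a'-\ep/4)_+]<_s[b]$. Hence (\dag)
gives $h_0\in\her(b)\cap M_\infty(I)$ with $[(a'-\ep/2)_+]<_s[h_0]$. Cuntz
subequivalence between matrices over $I$ is the same in $I$ as in $A$.
Therefore $m$-comparison yields
$$ [(a'-\ep/2)_+]\leq M[h_0]\leq M[b]. $$
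A second application of (\dag) gives $h\in\her(b)\cap M_\infty(I)$ with
$[(a'-3\ep/4)_+]\leq M[h]$ and $[h]\leq M(M+1)[a]$. Choose $t>0$ with
$[(a'-\ep)_+]\leq M[(h-t)_+]$. Then $c=(h-t)_+$ and the element $b'$ of (C4)
satisfy (\ref{split}).

Finally, suppose that $(m+2)^3d_\tau(a)<d_\tau(b)$ for all $\tau$. Since
$(m+2)^3\geq mM(M+1)+M+1$, we can apply the claim $m+1$ times, each time
replacing $b$ by $b'$. We obtain mutually orthogonal
$c_0,\ldots,c_m\in\her(b)\cap M_\infty(I)$ with $[(a-\ep)_+]<_s[c_j]$.
Thus $(a-\ep)_+\precsim c_0+\cdots+c_m\precsim b$ for every $\ep>0$.
\end{proof}

\section{Extensions which raise the stable rank}

This section contains two counterexamples to (\ref{question}). In both of them
$D$ is the closed unit ball of $\C^n$ and $\zeta=(\zeta_1,\ldots,\zeta_n)$ is
the column of coordinate functions. We enlarge the ideal of functions
vanishing on $\partial D$ so that its stable rank drops, while the zero of
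$\zeta$ remains irremovable.

\begin{theo}\label{jump}
For each $n\geq1$ there is a separable, unital, nuclear $C^*$-algebra $A$ with
a simple ideal $J$ such that $A/J\cong C(S^{2n-1})$ and
$$ \sr(J)=1,\qquad\sr(A/J)=n,\qquad\sr(A)=n+1. $$
\end{theo}
\begin{proof}
Let $X=\C P^n$ and let $W$ be the sum of $n$ copies of the hyperplane bundle,
so that $c_n(W)\neq0$. We represent $W$ by a projection $p$ over $C(X)$.
Following \cite{v1}, let $V$ be the limit of the algebras
$M_{r_j}(C(X^{N_j}))$, where $r_1=N_1=1$, $N_{j+1}=k_jN_j$ and
$r_{j+1}=(k_j+1)r_j$. The $j$-th connecting map is diagonal, and consists of
the $k_j$ coordinate projections and one point evaluation. We choose the $k_j$
so that $N_j/r_j>1-1/n$ for all $j$. We choose the evaluation points so that
their coordinates are dense at each earlier stage, which makes $V$ simple.
A simple unital limit of this diagonal form has stable rank one \cite{eht}.

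We regard $C(X)$ as a unital subalgebra of $V$. The unit is not equivalent
over $V$ to a subprojection of $p$. Otherwise this would happen at some stage
$j$. There $p$ is the sum of $W^{\times N_j}$ and a trivial bundle, and has
rank $nr_j$. The complement of the unit would have rank $(n-1)r_j<nN_j$ and
non-zero Chern class $c_{nN_j}$, which is impossible.

Embed $D$ in $X$ by means of the affine coordinates $\zeta_i=z_i/z_0$. Let
$h\in C(X)$ be a positive contraction which is non-zero exactly on the interior
of $D$, and put $J=\overline{hVh}$. This algebra is stably isomorphic to $V$.
So it is simple and nuclear, and $\sr(J)=1$ by \cite[Theorem 3.6]{r}. Since
$C(X)$ commutes with $h$, the sum $A_0=C(X)+J$ is a $C^*$-algebra containing
$J$ as an ideal. Let $A$ be the image of $A_0$ in the multiplier algebra of
$J$. A function annihilates $J$ exactly when it vanishes on $D$, so
$A=C(D)+J$. Moreover, $f\in C(D)$ belongs to $J$ exactly when $h^{1/k}f\to f$,
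that is, when $f$ vanishes on $\partial D$. Hence $A/J\cong C(S^{2n-1})$,
and $\sr(A)\leq n+1$ by (SR1) and (SR2).

Suppose that $\sr(A)\leq n$, and take a unimodular $y\in A^n$ with
$\|y-\zeta\|<1$. The matrix $G=1+(y-\zeta)\zeta^*$ is invertible and
$G\zeta=y$ modulo $J$. Thus the unimodular column $G^{-1}y$ has the form
$\zeta+x$ with $x\in J^n$. The homogeneous coordinates define a section
$\sigma=(z_1,\ldots,z_n)$ of $W$ and a bundle map $u=z_0\cdot1_n$ from
$X\times\C^n$ to $W$. We view both as matrices over $C(X)$. The section
$\sigma$ vanishes only at the centre of $D$. On $D$ we have $\sigma=u\zeta$,
and $u^*u$ is invertible there.

Put $\sigma'=\sigma+ux$, a column over $A_0$ with $p\sigma'=\sigma'$. Its
image over $A$ is $u(\zeta+x)$, and its image over $A_0/J$ is the restriction
of $\sigma$ to the complement of the interior of $D$. Both are unimodular.
Since $A_0$ embeds unitally in $A\oplus A_0/J$, the column $\sigma'$ is
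unimodular. Then $\sigma'|\sigma'|^{-1}$ is an isometry over $V$ with range
under $p$, a contradiction.
\end{proof}

\begin{coro}
Every triple $(\sr(J),\sr(A/J),\sr(A))$ permitted by {\rm(SR1)} occurs.
\end{coro}
\begin{proof}
The triples $(k,n,\max\{k,n\})$ come from direct sums. The others are
$(k,n,n+1)$ with $k\leq n<\infty$. For these, add a direct summand of stable
rank $k$ to both $J$ and $A$ in Theorem \ref{jump}.
\end{proof}

For a stable ideal we need a finer obstruction. Let $\xi$ be the complex
bundle of rank two over $S^5\subseteq\C^3$ with fibres $\xi_z=z^\perp$. It is
the only non-trivial bundle of this rank, since $\pi_4(U(2))=\Z_2$ and
$\pi_4(U(3))=0$. Its Euler class vanishes, but a non-zero Euler class appears
on a space of unordered pairs of points. The computation is a variant of the
classical detection of the Hopf map by double points.

Let $Z=S^3\times S^3\times S^2$, and let $Y$ be its quotient by the flip
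$(p,q,u)\mapsto(q,p,u)$. Let $g:Z\to S^3\wedge S^2=S^5$ send $(p,q,u)$ to the
class of $(p,u)$.

\begin{lemm}\label{pairs}
There is a real vector bundle $Q$ of rank $8$ over $Y$ with $w_8(Q)\neq0$ and
with the following property. If $K$ is compact, then each section $s$ of
$g^*\xi$ over $Z\times K$ determines a section $\hat s$ of $Q$ over
$Y\times K$, which vanishes at a point exactly when $s$ vanishes at all of
its preimages.
\end{lemm}
\begin{proof}
We carry out the construction for an explicit bundle $\xi'$, and identify
$\xi'$ with $\xi$ at the end. Identify $\R^3$ with the imaginary quaternions,
and write $S^3=\R^3\cup\{\infty\}$, $S^2=\C\cup\{\infty\}$ and
$S^5=(\R^3\times\C)\cup\{\infty\}$. For $u\neq0$ let $T_u$ be the rotation of
$\R^3$ about the $\qi$-axis through the angle $\arg u$, and put
$$ \nu(p,u)=T_up+(|u|-1)\in\HH. $$
Then $|\nu|$ is the distance to the circle $\{p=0,\,|u|=1\}$. Let $\alpha$ be
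a continuous function of this distance, equal to $0$ for $|\nu|\leq1/4$ and to
$\pi/2$ for $|\nu|\geq1/2$. The formula
$$ v=\min\{|\nu|,1/4\}\,\bigl(\cos\alpha\cdot\nu/|\nu|,\ \sin\alpha\bigr) $$
extends to a continuous map $v:S^5\to\HH^2$. It vanishes only on the circle,
and equals $(\nu,0)$ near it. Let $\xi'$ be the bundle with fibre $v\HH$ off
the circle and $\HH\oplus0$ on it.

Give $S^3$ a Riemannian metric and an orthonormal parallelization which are
the standard ones near $0$. For nearby points $p\neq q$, let $m$ be their
midpoint, and let $w\in\R^3$ be the unit tangent vector at $m$ of the geodesic
from $q$ to $p$. The flip changes the sign of $w$. Let $\Delta\subseteq Y$ be
the set where $p=q$. Over $Y\setminus\Delta$, we let the fibre of $Q$ at
$(\{p,q\},u)$ be $\xi'_{(p,u)}\oplus\xi'_{(q,u)}$. Over a small neighbourhood
of $\Delta$, we let it be $\xi'_{(m,u)}\oplus\xi'_{(m,u)}$. We glue these two
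bundles by the real linear isomorphism
$$ (a,b)\longmapsto\bigl(a'+b',\,(a'-b')\overline w\,\bigr), $$
where the primes denote orthogonal projection onto $\xi'_{(m,u)}$. This map
does not depend on the ordering of $p$ and $q$. For a section $s$ of
$g^*\xi'$, put $\hat s=(s(p,q,u),s(q,p,u))$ off $\Delta$. As $a'-b'$ tends to
zero at $\Delta$, this extends continuously by the value $(2s,0)$. The same
holds with a parameter in $K$, and the zeros of $\hat s$ are as stated.

We compute $w_8(Q)$ from the section $\hat s$ with $s=v\circ g$. It vanishes
only on the circle $\{p=q=0,\,|u|=1\}$, and near that circle it is
$$ \bigl(T_u(p+q)+2(|u|-1),\ |p-q|\,(T_uw)\overline w\,\bigr)\in\HH\oplus\HH. $$
Subtract $(0,\ep\chi\qj)$, where $\chi$ is a bump function equal to $1$ near
the circle and $\ep>0$ is small. The zeros of the new section are given by
$$ p+q=0,\qquad|u|=1,\qquad|p-q|=\ep,\qquad T_uw=\qj w. $$
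For $w=w_1\qi+w_2\qj+w_3\qk$ we have $\qj w=-w_2+w_3\qi-w_1\qk$. So the last
equation forces $w=\pm(\qi+\qk)/\sqrt2$ and $u=-1$. Hence there is exactly one
zero in $Y$, and it lies off $\Delta$.

This zero is non-degenerate. Indeed, the first component is transversal to
zero in the variables $p+q$ and $|u|$. The second component, multiplied on the
right by $w$, is $|p-q|\,T_uw-\ep\qj w$. Differentiate it with respect to
$|p-q|$, to $\arg u$, and to $w$ in the directions $\qj$ and $\qi-\qk$. The
results are non-zero multiples of $\qi-\qk$, $\qj$, $1-\qj$ and $\qi+\qk$,
which span $\HH$.

Now $Y\setminus\Delta$ is a connected $8$-manifold and $\dim\Delta=5$, so
$H^8(Y;\Z_2)\cong H^8_c(Y\setminus\Delta;\Z_2)=\Z_2$. The count shows that
$w_8(Q)$ is the generator. In particular, $\xi'$ has no nowhere vanishing
section. With the complex structure given by right multiplication by $\qi$, it
is therefore a non-trivial bundle of rank two, and so $\xi'\cong\xi$.
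\end{proof}

\begin{theo}\label{stablejump}
There is a compact metrizable space $X$ and a unital extension
$$ 0\longrightarrow C(X)\otimes\K\longrightarrow A\longrightarrow C(S^5)
\longrightarrow0 $$
with $\sr(A)=4$. Consequently, the type $I$ algebra $M_2(A)$ has stable rank
three, although it has a stable ideal with quotient of stable rank two.
\end{theo}
\begin{proof}
Take $n=3$ and $X=D\times Y^\N$. For $j\geq1$ let $X_j$ be $X$ with the $j$-th
factor $Y$ replaced by $Z$, and let $g_j:X_j\to S^5=\partial D$ be given by
$g$ on that factor. Averaging over the flip makes $E_j=C(X_j)$ a countably
generated Hilbert $C(X)$-module, in which the symmetric functions form an
orthogonal summand $C(X)$. Let $E_0$ be the ideal of functions on $X$ which
vanish on $\partial D\times Y^\N$, and put $E=\bigoplus_{j\geq0}E_j$.
Kasparov's stabilization theorem gives $\K(E)\cong C(X)\otimes\K$.

For $f\in C(D)$ let $\pi(f)$ act on $E_0$ as multiplication by $f$, and on
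$E_j$ as multiplication by $f\circ g_j$. This operator is compact exactly when
$f$ vanishes on $\partial D$. Thus $A=\pi(C(D))+\K(E)$ is an extension of the
required form, and $\sr(A)\leq4$ by (SR1) and \cite[Theorem 6.4]{r}.

Suppose that $y=\pi(\zeta)+x\in A^3$ is unimodular and $\|x\|\leq1/4$. We
restrict all modules to $D'\times Y^\N$, where $D'$ is the closed ball of
radius $1/2$. Then $E_0$ contains the constant function $1$. On
$F=\bigoplus_{j\geq1}E_j$ the column $\pi(\zeta)$ is an isometry $S:F\to F^3$.
The kernel of $S^*$ is the direct sum of the modules of sections of the
bundles $g_j^*\xi$. Let $P$ be the projection of $E^3$ onto $F^3$. By the
contraction principle there is $f\in F$ with $f=-S^*Px(1\oplus f)$, and
$\|f\|\leq1/3$. Write
$$ y(1\oplus f)=a\oplus b_1\oplus b_2\oplus\cdots. $$
By the choice of $f$, each $b_j$ is a section of $g_j^*\xi$, and
$\|a-\zeta\|\leq1/3$. This vector vanishes nowhere, since $y^*y$ is
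invertible. By compactness the same is true of
$a\oplus b_1\oplus\cdots\oplus b_N$ for some $N$.

Fix the coordinates in $Y^\N$ beyond the $N$-th. By Lemma \ref{pairs},
$(a,\hat b_1,\ldots,\hat b_N)$ is a nowhere vanishing section of
$\C^3\oplus Q^{\times N}$ over $D'\times Y^N$. Over $\partial D'\times Y^N$
the linear homotopy to $(\zeta,0)$ vanishes nowhere. Hence the mod $2$ Euler
class of this bundle relative to $(\zeta,0)$ is zero. But that class is the
product of the generator of $H^6(D',\partial D';\Z_2)$ and
$w_8(Q)^{\times N}$, which is non-zero by the K\"unneth theorem. This
contradiction shows that $\sr(A)=4$. The last assertion follows from (SR2).
\end{proof}

Theorem \ref{stablejump} shows that finite dimension cannot be omitted from
\cite[Theorem 3.12(i)]{b}, nor the corona factorization property from
\cite[Corollary 3.15(i)]{b}.

\section{Columns with small kernels}

We now show how comparison produces unimodular columns. Throughout this
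section $A$ is unital, $\QT(A)\neq\emptyset$, the pair $(A,I)$ has
$(C,\rho)$-comparison, and $n\geq2$.

For $y\in A^n$ and $\tau\in\QT(A)$, let $\mu_\tau^y$ be the probability
measure induced by $\tau$ on the spectrum of $|y|$. We measure the kernel of
$y$ by
$$ \kappa_\tau(y)=\mu_\tau^y(\{0\})=1-d_\tau(y),\qquad
\kappa(y)=\sup_\tau\kappa_\tau(y). $$
The functions $\tau\mapsto\mu_\tau^y([0,t])$ are upper semicontinuous, and
they decrease to $\kappa_\tau(y)$ as $t\to0$. So if $\alpha>\kappa(y)$, then
by compactness every sufficiently small $t>0$ satisfies
\begin{equation}\label{dini}
\mu_\tau^y([0,3t])<\alpha\quad\text{for all }\tau\in\QT(A).
\end{equation}
If $y$ is unimodular modulo $I$, then also $(3t-|y|)_+\in I$ for small $t$.

Put $y_t=yf_t(|y|)$, where $f_t(\lambda)=(1-t/\lambda)_+$ and $f_t(0)=0$, and
put $b_t=(t-|y^*|)_+\in M_n(A)$. Then $\|y-y_t\|\leq t$, $|y_t|=(|y|-t)_+$,
$b_ty_t=0$, and $d_\tau(b_t)\geq n-d_\tau(y)\geq n-1$. In particular,
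\begin{equation}\label{pyth}
|y_t+w|^2=(|y|-t)_+^2+w^*w\quad\text{if }w\in A^n\text{ and }ww^*\in\her(b_t).
\end{equation}

\begin{lemm}\label{finish}
If $y\in A^n$ is unimodular modulo $I$ and $C\kappa(y)+\rho<n-1$, then $y$ is
a limit of unimodular columns.
\end{lemm}
\begin{proof}
For small $t$ we have $(3t-|y|)_+\precsim b_t$, by (\ref{dini}) and
$(C,\rho)$-comparison. By (C1) there is $v\in A^n$ with $v^*v=(2t-|y|)_+$ and
$vv^*\in\her(b_t)$. The column $y_t+v$ is unimodular by (\ref{pyth}), and it
lies within $t+\sqrt{2t}$ of $y$.
\end{proof}

It remains to make $\kappa$ small. By an {\em $L$-system} in a $C^*$-algebra
we mean a family of contractions $u_1,\ldots,u_L,e$ with
$u_i^*u_j=\delta_{ij}e$. The next lemma finds such a system near the kernel of
$y$, for one quasitrace at a time.

\begin{lemm}\label{system}
Let $k,L\geq1$, and let $y\in A^n$ be unimodular modulo $I_{kL}(A)$. For each
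$\tau\in\QT(A)$ and $t>0$ there is an $L$-system in $\her((t-|y|)_+)$ with
$$ L\,d_\tau((e-\tfrac12)_+)>\kappa_\tau(y)-2/k. $$
\end{lemm}
\begin{proof}
Let $\omega$ be a free ultrafilter on $\N$. By \cite[Proposition 4.2]{h}, the
quotient $M$ of $\ell^\infty(A)$ by the ideal
$\{(x_j):\lim_\omega\tau(x_j^*x_j)=0\}$ is a finite $AW^*$-algebra with the
quasitrace $\tau_\omega=\lim_\omega\tau$. Let $p\in M$ be the class of the
sequence $p_j=(1-j|y|)_+$. Since $\mu_\tau^y((0,1/j))\to0$, it is a projection
and $\tau_\omega(p)=\kappa_\tau(y)$. Also $|y|p=0$.

The algebra $M$ is the $\ell^\infty$-sum of an algebra of type $II_1$ and of
algebras $M_r(Z_r)$, $r\geq1$, with $Z_r$ commutative \cite{be}. In any unital
representation of $M$ of dimension at most $kL$ the image of $|y|$ is
invertible, and hence that of $p$ is zero. So $p$ has no component in
$M_r(Z_r)$ for $r\leq kL$. For $r>kL$, its component is a sum of $L$
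equivalent orthogonal projections and a remainder of rank less than $L$. Its
type $II_1$ component is such a sum with no remainder. We thus obtain matrix
units $(e_{ij})_{i,j=1}^L$ in $pMp$ with $k[p-\sum_ie_{ii}]\leq[1]$. It
follows that $L\tau_\omega(e_{11})\geq\kappa_\tau(y)-1/k$.

For $j\geq1/t$ the element $p_j$ lies in $B=\her((t-|y|)_+)$. So $pMp$ is
contained in the image of $\ell^\infty(B)$. The cone over $M_L(\C)$ is
projective \cite{l}. Therefore the matrix units lift to a sequence of
completely positive contractions $\phi_j:M_L(\C)\to B$ of order zero. For each
$j$, the elements $u_i=\phi_j(e_{i1})$ and $e=\phi_j(e_{11})^2$ form an
$L$-system. The positive contractions $2(\phi_j(e_{11})^2-\frac12)_+$ represent
$e_{11}$, whence
$$ \lim_\omega d_\tau((\phi_j(e_{11})^2-\tfrac12)_+)\geq\tau_\omega(e_{11}). $$
A suitable $j$ gives the required system.
\end{proof}

The systems belonging to different quasitraces are unrelated. They can
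nevertheless be used together, because each of them imposes only an open and
dense condition. For $a\in A_+$ and $b\in M_n(A)_+$, consider the Banach space
$$ X(b,a)=\overline{bA^na}=\{w\in A^n:w^*w\in\her(a),\ ww^*\in\her(b)\}. $$

\begin{lemm}\label{generic}
Let $a\in I_+$ and $b\in M_n(A)_+$, with $d_\tau(b)\geq1$ for all $\tau$. Let
$u_1,\ldots,u_L,e$ be an $L$-system in $\her(a)$, where $L>C+\rho+1$. Then all
$w$ in some dense open subset of $X(b,a)$ satisfy
$$ L\,d_\tau(w)\geq d_\tau((e-\tfrac12)_+)\quad\text{for all }\tau\in\QT(A). $$
\end{lemm}
\begin{proof}
Let $\Phi(w)\in A^{nL}$ be the column with blocks $wu_1,\ldots,wu_L$. Let $G$
be the open set of those $w\in X(b,a)$ for which $|\Phi(w)|^2+(\frac12-e)_+$
is invertible. For $w\in G$ we have
$$ 1\leq d_\tau(\Phi(w))+d_\tau((\tfrac12-e)_+)
\leq L\,d_\tau(w)+1-d_\tau((e-\tfrac12)_+). $$
So it suffices to show that $G$ is dense.

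Let $w\in X(b,a)$ and $\eta>0$, and put $z=\Phi(w)$. Then
$|z^*|\in\her(b\otimes1_L)$ and $d_\tau(z)\leq1$. By (C4) there is a positive
$b'\in\her(b\otimes1_L)$ with $b'(|z^*|-\eta/10)_+=0$ and
$d_\tau(b')\geq L-1>C+\rho$. Since $e\in I$, we get $e\precsim b'$. Take
$v\in A^{nL}$ with $v^*v=(e-\frac14)_+$ and $vv^*\in\her(b')$. Then
$\|v^*z\|\leq\eta/10$. Let $v_1,\ldots,v_L\in A^n$ be the blocks of $v$, and put
$$ w'=w+\eta\sum_{i=1}^Lv_iu_i^*\in X(b,a). $$
We have $\|w'-w\|\leq L\eta$ and $\Phi(w')=z+\eta ve$. Hence the element
$\eta^{-1}v^*\Phi(w')+(\frac12-e)_+$ lies within $1/10$ of
$$ (e-\tfrac14)_+\,e+(\tfrac12-e)_+\geq\tfrac18, $$
and so it is invertible. Thus the column formed by $\Phi(w')$ and
$(\frac12-e)_+^{1/2}$ is left invertible, which means that $w'\in G$.
\end{proof}

\begin{prop}\label{key}
Suppose that $n-1>\rho$. There is an integer $R$, depending only on $C$,
$\rho$ and $n$, such that every $x\in A^n$ which is unimodular both modulo $I$
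and modulo $I_R(A)$ is a limit of unimodular columns.
\end{prop}
\begin{proof}
Choose $\delta>0$ with $C\delta+\rho<n-1$, and integers $L>C+\rho+1$ and
$k\geq8/\delta$. Put $R=kL$ and $\gamma=\delta/(8L^2)$. Let $U$ be an
arbitrarily small open neighbourhood of $x$. We may assume that its elements
are unimodular modulo $I$ and modulo $I_R(A)$. By Lemma \ref{finish} it
suffices to find $y\in U$ with $\kappa(y)<\delta$. This is achieved by
finitely many applications of the following statement.
\begin{description}
\item[(\ddag)] If $y\in U$ and $\kappa(y)\geq\delta$, then there is $y'\in U$
with $\kappa(y')\leq\kappa(y)-\gamma$.
\end{description}

To prove (\ddag), choose $t>0$ so small that $U$ contains the closed ball of
radius $2t$ about $y$, that $(3t-|y|)_+\in I$, and that
$\mu_\tau^y([0,3t])<\kappa(y)+\gamma$ for all $\tau$. Put $a=(t-|y_t|)_+$.
This is a function of $|y|$ which vanishes on $[2t,\infty)$, so $a\in I$. The set
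$$ K=\{\tau\in\QT(A):\kappa_\tau(y_t)\geq\delta/2\} $$
is compact. For each $\tau\in K$, Lemma \ref{system} applied to $y_t\in U$
gives an $L$-system in $\her(a)$ with $L\,d_\tau((e-\frac12)_+)>\delta/4$. By
lower semicontinuity this inequality holds on a neighbourhood of $\tau$.
Finitely many such neighbourhoods cover $K$. We intersect the corresponding
dense open subsets of $X(b_t,a)$ given by Lemma \ref{generic}, and find
$w\in X(b_t,a)$ with $\|w\|<t$ and
$$ d_\tau(w)>\frac{\delta}{4L^2}=2\gamma\quad\text{for all }\tau\in K. $$

Put $y'=y_t+w\in U$. By (\ref{pyth}), the element $h=|y'|^2$ equals
$(|y|-t)_+^2+w^*w$. If $\tau\notin K$, then
$\kappa_\tau(y')\leq\kappa_\tau(y_t)<\delta/2\leq\kappa(y)-\gamma$.

Now let $\tau\in K$. Let $f$ be a continuous function of $|y|$ with values in
$[0,1]$, equal to $1$ on $[0,2t]$ and to $0$ on $[3t,\infty)$. Then $f$ acts
as a unit on $\her(a)$. So $f$ commutes with $h$, and $w^*w\leq fhf$. Moreover
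$1-f\leq t^{-2}h$. Let $\mu$ be the measure induced by $\tau$ on the spectrum
of $C^*(1,f,h)$. On this spectrum $h=0$ implies $f=1$. Hence
$$ \kappa_\tau(y')+d_\tau(w)\leq\mu\{h=0\}+\mu\{f>0,\,h>0\}=\mu\{f>0\}
\leq\mu_\tau^y([0,3t])<\kappa(y)+\gamma. $$
Thus $\kappa_\tau(y')<\kappa(y)-\gamma$ in this case as well, and (\ddag) follows.
\end{proof}

\section{Stable rank of algebras with comparison}

We apply Proposition \ref{key} first with $C=1$ and then with $\rho=0$. The
first application requires no assumption on the algebra.

\begin{theo}\label{radius}
For every unital $C^*$-algebra $A$,
$$ s(A)\leq\sr(A)\leq\max\{s(A),\lfloor\rc(A)\rfloor+2\}. $$
\end{theo}
\begin{proof}
The first inequality is (\ref{brown}). For the second, we may assume that
$A\neq0$ and that the right-hand side $n$ is finite. Then $(A,A)$ has
$(1,\rho)$-comparison for some $\rho<n-1$. In particular
$\QT(A)\neq\emptyset$, for otherwise $1\precsim0$. By (\ref{brown}), for each
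$R$ the columns which are unimodular modulo $I_R(A)$ are dense in $A^n$. Now
Proposition \ref{key} gives $\sr(A)\leq n$.
\end{proof}

The next example shows that $\lfloor\rc(A)\rfloor+2$ cannot be replaced by any
smaller non-decreasing function of $\rc(A)$.

\begin{exam}\label{sharp}
{\rm For each integer $k\geq0$ we construct a unital algebra $A$, without
finite-dimensional representations, such that $\rc(A)=k$ and $\sr(A)=k+2$.

Let $F$ be a sum of $r$ line bundles, with first Chern classes
$x_1,\ldots,x_r$, over a closed complex manifold $M$ of complex dimension
$k(r-1)$. Put
$$ N(F)=\sum_{i=1}^r\int_M\prod_{j\neq i}(x_j-x_i)^k. $$
Let $D$ and $\zeta$ be as in \S2, with $n=k+1$, and put
$A_F=C(D)\otimes\Gamma(\operatorname{End}F)$. We claim that if $N(F)\neq0$,
then no $y\in A_F^n$ with $\|y-\zeta\|<1$ is unimodular.

Let $P$ be the bundle of lines in $F$, with tautological line bundle $\ell$.
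Then $\operatorname{Hom}(\ell,F)=\C\oplus T$, where $T$ is the tangent bundle
along the fibres. A unimodular $y$ as above restricts on $\ell$ to a nowhere
vanishing section of $\C^n\oplus T^{\oplus n}$ over $D\times P$. Over
$\partial D\times P$ it is homotopic to $(\zeta,0)$ through such sections. So
the relative Euler class vanishes, which means that $e(T)^n=0$. On the other
hand, a diagonal endomorphism of $F$ with distinct constant eigenvalues induces
a section of $T$ which vanishes transversally on the $r$ copies of $M$ given by
the summands of $F$. Thus $e(T)$ is Poincar\'e dual to their union, and
$\int_Pe(T)^n=N(F)$. This proves the claim.

Let $F_1$ be the sum of a trivial line bundle and the three hyperplane bundles
over $M_1=(\C P^k)^3$. Then $N(F_1)=1+3(-1)^k\neq0$. Given $F_j$ of even rank
$r_j$, put $M_{j+1}=M_j\times\C P^{kr_j}$ and
$F_{j+1}=F_j\otimes(\C\oplus\lambda)$, where $\lambda$ is the new hyperplane
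bundle. Each integrand in $N(F_{j+1})$ is the product of a top degree class on
$M_j$, namely an integrand of $N(F_j)$, and a factor
$\prod_l(x_l-x_i\pm c_1(\lambda))^k$. Only the term
$(\pm c_1(\lambda))^{kr_j}$ of that factor contributes. As $r_j$ is even,
$N(F_{j+1})=2N(F_j)\neq0$.

Let $A$ be the limit of the algebras $A_{F_j}$ under the maps
$a\mapsto a\otimes1$. By the claim, $\sr(A)\geq k+2$. Since $r_j\to\infty$,
there are no finite-dimensional representations. We have
$\rc(A_{F_j})\leq\dim(D\times M_j)/(2r_j)=k+1/r_j$ by \cite[\S5]{t2}, and
hence $\rc(A)\leq k$ by the inductive limit estimate in \cite[\S3.2]{brttw}.
Theorem \ref{radius} now forces $\rc(A)=k$ and $\sr(A)=k+2$.}
\end{exam}

In order to use Lemma \ref{smalllarge} we need quasitraces on all quotients.
They are supplied by the following well-known argument
(cf.\ \cite[Proposition 2.3]{rt}).

\begin{lemm}\label{dichotomy}
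Let $J$ have piecewise finite comparison. Then each simple unital quotient $B$
of $J$ either has a quasitrace or is purely infinite.
\end{lemm}
\begin{proof}
The first member of the composition series with non-zero image in $B$ has the
form $J_{\beta+1}$. Then $B$ is a quotient of $J_{\beta+1}/J_\beta$, so it has
$m$-comparison for some $m$. Suppose that $\QT(B)=\emptyset$. By (C2) and
simplicity, $[1]<_s[b]$ for every non-zero $b\in B_+$. Since $B$ is simple,
unital and infinite-dimensional, $\her(b)$ contains mutually orthogonal non-zero
positive elements $b_0,\ldots,b_m$. Hence
$1\precsim b_0+\cdots+b_m\precsim b$, and $B$ is purely infinite.
\end{proof}

All the ingredients of the main theorem are now in place.

\begin{theo}\label{main}
Let $A$ be a $C^*$-algebra, and let $J$ be an ideal of $A$ with piecewise
finite comparison. If $A$ has a unital, purely infinite and simple quotient,
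then $\sr(A)=\infty$. Otherwise
$$ \max\{2,\sr(A)\}=\max\{2,\,s(A),\,\sr(A/J)\}. $$
In particular, if $A$ itself has piecewise finite comparison and
$\sr(A)\neq1$, then
$$ \sr(A)=\left\{\begin{array}{ll}
\infty & \text{if $A$ has a unital, purely infinite and simple quotient,}\\
\max\{2,s(A)\} & \text{otherwise.}\end{array}\right. $$
If $A$ has $m$-comparison for some $m$, then the second value is finite.
\end{theo}
\begin{proof}
The first assertion follows from (SR1) and (SR3), so assume that there is no
such quotient. Put $n=\max\{2,s(A),\sr(A/J)\}$. In view of (SR1) and
(\ref{brown}), we only have to prove that $\sr(A)\leq n$ when $n$ is finite.

Every simple quotient of $A^+$ has a quasitrace. Indeed, if it annihilates
$J$, then its stable rank is finite, and (SR2), (SR3) and (C2) apply.
Otherwise it is a quotient of $J$ and of $A$, and Lemma \ref{dichotomy}
applies. Hence every non-zero quotient of $A^+$ has a quasitrace.

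Let $(J_\beta)$ be the given composition series of $J$, with $J_0=0$, and let
$U$ be a non-empty open subset of $(A^+)^n$. Since $\sr(A/J)\leq n$, there is
a least $\beta$ such that $U$ contains a column $y$ which is unimodular modulo
$J_\beta$. We must show that $\beta=0$. There is a row $c$ with
$1-cy\in J_\beta$. If $\beta$ were a limit ordinal, then $1-cy$ would lie
within distance less than one of an earlier member of the series, contrary to
minimality.

Suppose that $\beta=\alpha+1$, and put $B=A^+/J_\alpha$ and
$I=J_\beta/J_\alpha$. By Lemma \ref{smalllarge}, the pair $(B,I)$ has
$(C,0)$-comparison for some $C$. Let $R$ be given by Proposition \ref{key}.
The image of $U$ in $B^n$ is open, and its columns which are unimodular modulo
$I$ form a non-empty open set. The algebra $B/I_R(B)$ is a quotient of
$A^+/I_R(A^+)$, so it has stable rank at most $n$. Therefore this open set
contains a column which is also unimodular modulo $I_R(B)$. By Proposition
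\ref{key}, the image of $U$ contains a unimodular column. This again
contradicts the minimality of $\beta$. Thus $\sr(A)\leq n$.

The displayed formula for $\sr(A)$ is the case $J=A$. Finally, suppose that
$A$ has $m$-comparison. Then $(A^+,A)$ has $((m+2)^3,0)$-comparison. Since
always $\kappa\leq1$, Lemma \ref{finish} gives $\sr(A)\leq(m+2)^3+2$.
\end{proof}

Thus an algebra with piecewise finite comparison has stable rank at most two
precisely when it has no unital, purely infinite and simple quotient and
$d_r(A)\leq2r+1$ for all $r$. The algebra of a countable graph has nuclear
dimension at most two \cite[Theorem B]{efs}. So it has $2$-comparison, and
$d_r\leq2$ by \cite[\S2]{wz} applied to its homogeneous subquotients. Together
with \cite[Proposition 5.5]{rs}, this recovers \cite[Theorem 3.4]{dhs}.

\begin{coro}\label{extension}
Let $J$ be an ideal of a $C^*$-algebra $A$. If $J$ has piecewise finite
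comparison, then
$$ \max\{2,\sr(A)\}=\max\{2,\sr(J),\sr(A/J)\}. $$
This equality also holds whenever one of $J$ and $A/J$ is a graph algebra,
the other being arbitrary.
\end{coro}
\begin{proof}
By (SR1) we need only prove (\ref{question}), and we may assume that $J$ and
$A/J$ have finite stable rank. A simple quotient of $A$ is a quotient of one of
these two algebras, so it cannot be unital and purely infinite. The stable rank
of a $CCR$ algebra is the larger of those of an ideal and the corresponding
quotient \cite[Theorem 3.6]{b}. Applied to $A/I_R(A)$, this gives
$s(A)\leq\max\{\sr(J),\sr(A/J)\}$. The first assertion now follows from
Theorem \ref{main}, and it covers the case in which $J$ is a graph algebra.

Suppose that $A/J$ is a graph algebra, and put $B=(A/J)^+$. The algebra
$C([0,1],B)$ has finite nuclear dimension, satisfies $d_r\leq3$, and has the
same simple quotients as $B$. So its stable rank is at most two, by Theorem
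\ref{main}. Perturbing line segments, we see that the set of unimodular
columns in $B^n$ is connected for every $n\geq2$. That is, the connected
stable rank of $B$ is at most two. By \cite[Theorem 4.11]{r}, $\sr(A)$ does
not exceed the largest of this number, $\sr(J)$ and $\sr(A/J)$.
\end{proof}

\end{document}
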